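\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\prof}{\mathbb{P}}
\newcommand{\N}[1]{\widetilde{#1}}
\newcommand{\Astar}{A^\star}
\newcommand{\Fstar}{F^\star}
\newcommand{\Cex}{C_{\mathtt{ex}}}
\newcommand{\Cshare}{C_{\mathtt{share}}}
\newcommand{\OPT}{\mathtt{OPT}}
\DeclareMathOperator{\success}{\mathtt{success}}
\DeclareMathOperator{\tim}{\mathtt{time}}
\DeclareMathOperator{\PoA}{\mathtt{PoA}}

\title{The Running Time of Equilibria in Multi-Round Search Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $k$ selfish players opens one box per round, looking for a treasure whose location is drawn from a known distribution. A congestion policy rewards those who find it first. Korman and Rodeh determined the price of anarchy of the \emph{exclusive} policy with respect to the probability of success within $T$ rounds, and left the expected running time open. We prove that with respect to the running time, the price of anarchy of both the exclusive and the \emph{sharing} policy is exactly $4k^2/(k+1)^2$ for every $k\ge2$. No symmetric reward mechanism does better. For $k\geq3$ the same holds for every policy that pays at most one unit in total. We also extend their bound $(1-(1-1/k)^k)^{-1}$ for the success probability to all such policies, up to an additive $O(1/T)$. Finally, we show that under the exclusive policy an equilibrium can be slower than the symmetric one, but never by a factor of more than $k/(k-1)$.
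\end{abstract}

\section{Introduction}

Many searches are carried out by competitors who do not communicate, and who are rewarded only for being first. The party offering the reward usually does not care who wins. It wants the search to succeed, and to end early.

Suppose that a treasure is hidden in one of $M$ boxes according to a known distribution $f$, and that each of $k$ searchers opens one box per round. Fraigniaud, Korman and Rodeh~\cite{JACM} studied obedient searchers who all run the same randomized algorithm. They found an optimal such algorithm $\Astar$, and showed that its expected running time is at most $\rho_k\OPT+10$. Here $\OPT$ is the optimum under full coordination, and
\[
\rho_k=\frac{4k^2}{(k+1)^2}.
\]

Korman and Rodeh~\cite{KR} then considered selfish searchers with a deadline of $T$ rounds. Their main theorem concerns the exclusive policy, which rewards a first finder only if it is alone. Under this policy $\Astar$ is an equilibrium, and no equilibrium has a lower probability of success by the deadline. Consequently the price of anarchy is $(1-(1-1/k)^k)^{-1}$, which is optimal among symmetric reward policies. For the sharing policy, which splits the reward equally, they gave an upper bound of $2$.

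These results do not say when the treasure is found. Korman and Rodeh asked whether $\Astar$ is also the worst equilibrium of the exclusive policy with respect to the running time. They also asked how the sharing policy performs under this measure. This paper answers both questions. The answer to the first is negative. Nevertheless, under either policy every equilibrium has running time at most $\rho_k\OPT$, and this constant is tight.

\subsection{The Search Game}

We use the model of~\cite{KR}. Throughout, $k\geq2$ and $f(1)\geq\dots\geq f(M)>0$. We write $y_+=\max(y,0)$.

\subsubsection{Strategies}

A \emph{strategy} is a non-negative $M\times T$ matrix $A$ in which every row and every column sums to at most $1$. The entry $A(x,t)$ is the probability that the player opens box $x$ for the first time in round $t$. Every such matrix can be implemented~\cite{KR}. Let $\N{A}(x,t)=1-\sum_{s\leq t}A(x,s)$. The player \emph{visits} $x$ in round $t$ if $A(x,t)>0$. It \emph{fills} $x$ in that round if in addition $\N{A}(x,t)=0$. In a \emph{profile} $\prof=(A_1,\dots,A_k)$ the players randomize independently. A profile is \emph{symmetric} if all of its strategies are equal.

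\subsubsection{Group Performance}

The probability that the treasure is still hidden after round $t$ is
\[
F(t)=F_\prof(t)=\sum_x f(x)\prod_i\N{A}_i(x,t).
\]
The \emph{success probability} is $\success(\prof)=1-F(T)$. Whenever we discuss the \emph{running time} we assume that $T\geq M$, so that the deadline does not cut the search short, and we put
\[
\tim(\prof)=\sum_{t=0}^TF(t).
\]
Every equilibrium then has $F(T)=0$ (Section~\ref{sec:prices}), so this is the expected round in which the treasure is found. The smallest running time of any profile is
\[
\OPT=\sum_xf(x)\lceil x/k\rceil=\sum_{t\geq0}\sum_{x>kt}f(x).
\]

\subsubsection{Algorithm \texorpdfstring{$\Astar$}{A*}}

For real $s\geq0$ define
\[
\Fstar(s)=\min\Big\{\sum_xf(x)m(x)^k \;:\; m\in[0,1]^M,\ \sum_x(1-m(x))\leq s\Big\}.
\]
This function is convex and non-increasing, and it vanishes for $s\geq M$. Every symmetric profile has $F(t)\geq\Fstar(t)$. The strategy $\Astar$ of~\cite{JACM} attains equality in all rounds simultaneously. For $t\le M$ it is given by $\N{\Astar}(x,t)=\min(1,\alpha(t)f(x)^{-1/(k-1)})$, where $\alpha(t)$ makes these entries sum to $M-t$.

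\subsubsection{Policies, Values and Equilibria}

Under a \emph{congestion policy} $C$, if $\ell$ players find the treasure first and simultaneously, then each receives $C(\ell)$. Here $C$ is non-negative and non-increasing, and $C(1)=1$. We call $C$ \emph{budgeted} if $\ell\,C(\ell)\leq1$ for all $\ell$. The two extreme budgeted policies are the \emph{exclusive} one, with $\Cex(\ell)=0$ for $\ell>1$, and the \emph{sharing} one, with $\Cshare(\ell)=1/\ell$.

The \emph{value} $v_i(x,t)$ is the expected reward of player $i$ for opening $x$ in round $t$, against the other strategies. The reward is $1$ if the treasure is in $x$ and no other player opens $x$ by round $t$. It is $0$ if another player opened $x$ earlier. Hence
\begin{equation}\label{eq:value}
f(x)\prod_{j\neq i}\N{A}_j(x,t)\;\leq\; v_i(x,t)\;\leq\; f(x)\prod_{j\neq i}\N{A}_j(x,t-1).
\end{equation}
In particular, $v_i(x,t)$ is non-increasing in $t$. Under $\Cex$ the first inequality is an equality. A profile is an \emph{equilibrium} if each $A_i$ maximizes the \emph{utility} $\sum_{x,t}A_i(x,t)v_i(x,t)$ over all strategies.

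\subsubsection{Evaluating Policies}

As in~\cite{KR}, $\PoA(C,f,T)$ is the ratio between the best success probability of a profile and the worst success probability of an equilibrium. For the running time, the \emph{price of anarchy} (PoA) is the largest ratio $\tim(\prof)/\OPT$ over all equilibria. The \emph{price of symmetric anarchy} (PoSA) and the \emph{price of symmetric stability} (PoSS) are the largest and the smallest such ratios over symmetric equilibria.

\subsection{On the Difficulty of the Running Time}

The running time depends on all rounds, and an equilibrium for $T$ rounds need not remain one when it is stopped early. Indeed, a player can postpone a valuable box that its opponents have no wish to take, and spend the time on a poor one. This can make an equilibrium slower than $\Astar$, even if no player ever opens a box twice.

\begin{claim}\label{clm:example}
Under the exclusive policy there is an equilibrium $\prof$ with $\tim(\prof)>\tim(\Astar)$.
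\end{claim}
\begin{proof}
Take $k=2$, $M=T=4$ and $f=(8,8,4,1)/21$. With rows for boxes and columns for rounds, let
\[
A_1=\frac12\begin{pmatrix}1&0&1&0\\1&0&1&0\\0&2&0&0\\0&0&0&2\end{pmatrix},\qquad
A_2=\frac18\begin{pmatrix}1&4&0&3\\1&4&0&3\\6&0&0&2\\0&0&8&0\end{pmatrix}.
\]
The values are
\[
v_1=\frac1{21}\begin{pmatrix}7&3&3&0\\7&3&3&0\\1&1&1&0\\1&1&0&0\end{pmatrix},\qquad
v_2=\frac1{21}\begin{pmatrix}4&4&0&0\\4&4&0&0\\4&0&0&0\\1&1&1&0\end{pmatrix}.
\]
Player 2 gets the largest value in every round. Player 1 gets $(7+1+3)/21$. No ordering of the boxes gives it more, since round 4 is worthless and at most two of the other rounds can be spent on boxes 1 and 2. So $\prof=(A_1,A_2)$ is an equilibrium.

For $t=0,\dots,4$, the numbers $21F_\prof(t)$ are $21,9,4,0,0$. The vectors $\N{\Astar}(\cdot,t)$ for $t=1,2,3$ are $(\frac12,\frac12,1,1)$, $(\frac14,\frac14,\frac12,1)$ and $(\frac1{12},\frac1{12},\frac16,\frac23)$. So the numbers $21\Fstar(t)$ are $21,9,3,\frac23,0$. Thus $\tim(\prof)=102/63$, while $\tim(\Astar)=101/63$.
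\end{proof}

\subsection{Our Results}

\subsubsection{The Running Time}

Our main result bounds the running time of equilibria, with no additive term.

\begin{restatable}{theorem}{thmTime}\label{thm:time}
Let $\prof$ be an equilibrium under a budgeted policy $C$, with $T\geq M$. Then $\tim(\prof)\leq\rho_k\OPT$ in each of the following cases:
\begin{enumerate}
\item $k\geq3$;
\item $k=2$ and $C$ is the exclusive or the sharing policy;
\item $k=2$ and $\prof$ is symmetric.
\end{enumerate}
In the remaining case, $\tim(\prof)\leq2\,\OPT$.
\end{restatable}

The remaining case consists of asymmetric equilibria of two players with $0<C(2)<1/2$. There we do not know whether $2$ can be replaced by $\rho_2=16/9$.

For $f(x)\propto x^{-2}$, every symmetric profile has running time at least $(\rho_k-o(1))\OPT$ as $M\to\infty$ (Appendix~\ref{apx:lower}). Since every finite symmetric game has a symmetric equilibrium~\cite{nash}, we obtain the following.

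\begin{corollary}\label{cor:exact}
Let $k\geq2$. Under both $\Cex$ and $\Cshare$, the PoA, the PoSA and the PoSS with respect to the running time all have supremum $\rho_k$ over $f$. For $k\geq3$ this holds for every budgeted policy. No symmetric reward mechanism has a smaller supremum for any of the three measures.
\end{corollary}

Some restriction on $C$ is necessary. Let $C(\ell)=\gamma$ for all $\ell\geq2$, and let $f(x)\propto\gamma^x$. If all players open box $t$ in round $t$, then each gets the largest available value in every round, so this is an equilibrium. Its ratio to $\OPT$ tends to $k>\rho_k$ as $M\to\infty$ and $\gamma\to1$.

\subsubsection{The Success Probability}

The same method shows that the optimal constant of~\cite{KR} is not special to the exclusive policy.

\begin{restatable}{theorem}{thmSuccess}\label{thm:success}
For every budgeted policy $C$, every $f$ and every $T$, we have $\PoA(C,f,T)\leq(1-\pi_{k,T})^{-1}$, where
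\[
\pi_{k,T}=\prod_{j=0}^{k-1}\frac{(k-1)T+j}{kT+j}\leq\Big(1-\frac1k\Big)^ke^{1/(2T)}.
\]
\end{restatable}

At $T=1$ the bound equals $2-1/k$, which is known to be tight for the sharing policy~\cite{Gairing,Nakajima}. The bound decreases with $T$, and it is below $1.64$ once $T\geq10$. Its limit is $(1-(1-1/k)^k)^{-1}$, which no policy can beat~\cite{KR}. So all budgeted policies are asymptotically optimal. The previous multi-round bound for them was $2$~\cite{KR,vetta}.

\subsubsection{The Exclusive Policy}

The main theorem of~\cite{KR} states that $F_\prof(T)\leq\Fstar(T)$ for every equilibrium of $\Cex$. The example of Claim~\ref{clm:example} shows that this can fail before the deadline. We prove that it holds in every round, up to the work of one player.

\begin{restatable}{theorem}{thmEvery}\label{thm:every}
Let $\prof$ be an equilibrium under $\Cex$, and let $1\leq t\leq T$. Then $F_\prof(t)\leq\Fstar((1-1/k)t)$. If $k=2$ and $T\geq M$, then $F_\prof(t)\leq\Fstar(t-1/2)$.
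\end{restatable}

This limits the gap in Claim~\ref{clm:example} on every distribution.

\begin{restatable}{corollary}{corInstance}\label{cor:instance}
Let $\prof$ be an equilibrium under $\Cex$, with $T\geq M$. Then $\tim(\prof)\leq\frac{k}{k-1}\tim(\Astar)$. If $k=2$, then $\tim(\prof)\leq\tim(\Astar)+\frac12$.
\end{restatable}

\subsection{Related Works}

The constant $\rho_k$ originates in the study of non-coordinating search~\cite{STOC,JACM}. There it is shown to be the best ratio for algorithms that know only the order of the boxes. Korman and Rodeh~\cite{KR} observed that the upper bound carries over to the symmetric equilibria of $\Cex$, since these are all equivalent to $\Astar$. We know of no earlier bound on the running time of asymmetric equilibria, or of the equilibria of the sharing policy.

With a single round the game is a covering game. Its price of anarchy was studied by Gairing~\cite{Gairing} and by Marden and Roughgarden~\cite{MR}, and its symmetric equilibria by Collet and Korman~\cite{collet}. Nakajima~\cite{Nakajima} recently revisited both the sharing and the exclusive rule in a one-round Bayesian search model.

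With two players and the sharing policy, the game is essentially the ranking duel of Immorlica et al.~\cite{duel}. Dehghani et al.~\cite{poc} bounded the cost of a single minimax strategy in that duel. Our measure is different, as it stops the clock when either player succeeds.

Our proofs use the dual variables of the assignment problem, read as prices in the manner of Shapley and Shubik~\cite{SS}. Lemma~\ref{lem:opt} is similar in spirit to the analysis of the greedy algorithm for min sum set cover by Feige, Lov\'asz and Tetali~\cite{FLT}. Lemma~\ref{lem:owner} is an analogue of the fact that at most one player profits in a generic all-pay contest for one prize~\cite{Siegel}.

\section{General Policies}\label{sec:general}

\subsection{Prices and Rents}\label{sec:prices}

A best response solves a linear program. We call the dual variable $a_i(t)$ the \emph{price} of round $t$ for player $i$, and the dual variable $b_i(x)$ its \emph{rent} on box $x$.

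\begin{lemma}\label{lem:dual}
In any equilibrium, each player $i$ has non-negative prices $a_i(t)$ and rents $b_i(x)$ such that:
\begin{enumerate}
\item $v_i(x,t)\leq a_i(t)+b_i(x)$, with equality if $i$ visits $x$ in round $t$.
\item If $b_i(x)>0$ then $\N{A}_i(x,T)=0$.
\item The sequence $a_i$ is non-increasing. If $a_i(t)>0$ then $\sum_xA_i(x,s)=1$ for all $s\leq t$.
\item If $T\geq M$ and $\N{A}_i(x,T)>0$ for some $x$, then $a_i(T)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal dual solution, with $a_i(t)$ for column $t$ and $b_i(x)$ for row $x$. Feasibility and complementary slackness give Items 1 and 2. They also show that column $t$ sums to $1$ if $a_i(t)>0$.

If $a_i(t+1)>0$, then $i$ visits some $x$ in round $t+1$. So $a_i(t+1)=v_i(x,t+1)-b_i(x)\leq v_i(x,t)-b_i(x)\leq a_i(t)$, and Item 3 follows. Finally, if $T\geq M$ and $a_i(T)>0$, then the entries of $A_i$ sum to $T\geq M$, so every row sums to $1$.
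\end{proof}

In particular, $F(T)=0$ when $T\geq M$. Otherwise some box has $\N{A}_j(x,T)>0$ for all $j$. Then $a_1(T)=b_1(x)=0$, although $v_1(x,T)>0$.

\subsection{Two Inequalities}

Fix an equilibrium together with its prices and rents. Define
\[
r_i(t)=\sum_xb_i(x)\N{A}_i(x,t),\qquad H(\lambda)=\sum_x\min(f(x),\lambda).
\]
Thus $r_i(t)$ is the rent that player $i$ has not yet collected after round $t$. It is non-increasing in $t$, and $r_i(T)=0$.

The next lemma says that low prices imply that much has already been found, while high prices imply fast progress. Uncollected rent is an error term in the first statement. It returns as a gain in the second, in the round in which it is collected.

\begin{lemma}\label{lem:two}
Under a budgeted policy, for every player $i$ and every $1\leq t\leq T$,
\begin{align}
F(t)+t\,a_i(t)&\leq H(a_i(t))+r_i(t),\label{eq:level}\\
F(t-1)-F(t)&\geq\sum_j\big(a_j(t)+r_j(t-1)-r_j(t)\big).\label{eq:rate}
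\end{align}
\end{lemma}
\begin{proof}
By Item 3 of Lemma~\ref{lem:dual}, the left side of \eqref{eq:level} is the sum over $x$ of
\begin{equation}\label{eq:box}
f(x)\prod_j\N{A}_j(x,t)+a_i(t)\big(1-\N{A}_i(x,t)\big).
\end{equation}
If $f(x)<a_i(t)$, then $v_i(x,s)<a_i(s)$ for all $s\leq t$. So $i$ has not visited $x$, and \eqref{eq:box} is at most $f(x)$. For the other boxes we use \eqref{eq:value}. It shows that the first term of \eqref{eq:box} is at most $\N{A}_i(x,t)(a_i(t)+b_i(x))$, so \eqref{eq:box} is at most $a_i(t)+b_i(x)\N{A}_i(x,t)$. Summing over $x$ gives \eqref{eq:level}.

The expected reward of player $j$ in round $t$ is
\[
\sum_xA_j(x,t)\big(a_j(t)+b_j(x)\big)=a_j(t)+r_j(t-1)-r_j(t).
\]
Rewards are paid in round $t$ only if the treasure is first found then, and their total is at most $1$. This gives \eqref{eq:rate}.
\end{proof}

\subsection{A Lower Bound on the Optimum}

We will twice use the following identity. For $h>0$ and $y\geq0$, let $\xi\in[0,h)$ be the remainder of $y$ modulo $h$. Summing an arithmetic progression gives
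\begin{equation}\label{eq:arith}
2h\sum_{t\geq0}(y-ht)_+=(y-\xi+h)(y+\xi)=y^2+hy+\xi(h-\xi).
\end{equation}

\begin{lemma}\label{lem:opt}
Let $a(1)\geq\dots\geq a(T)\geq0$. Put $I=\sum_{t=1}^Tt\,a(t)$, $J=1+\sum_{t=1}^TH(a(t))$ and $c=(k+1)/2$. Then $\OPT\geq J-kI$, and
\begin{equation}\label{eq:opt}
k\,\OPT\geq cJ-c^2I+\frac{c(c-1)}2\sum_{t}a(t)-\frac{a(1)}8.
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows by summing $\sum_{x>kt}f(x)\geq H(a(t))-kt\,a(t)$ over $t$.

For the second, given $\lambda\geq0$, let $n$ be the number of boxes with $f(x)>\lambda$. Let $\tau$ be the number of rounds with $a(t)>\lambda$. Integrating with respect to $\lambda$ over $[0,\infty)$, we have
\[
J=\int n(\tau+1),\qquad I=\int\frac{\tau(\tau+1)}2,\qquad \sum_ta(t)=\int\tau,\qquad a(1)=\int\mathbf 1_{\tau\geq1}.
\]
Also, by \eqref{eq:arith}, $k\,\OPT=\int k\sum_{t\geq0}(n-kt)_+\geq\int n(n+k)/2$. With $\delta=n-c\tau$,
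\[
\frac{n(n+k)}2-cn(\tau+1)+c^2\,\frac{\tau(\tau+1)}2=\frac{c(c-1)}2\,\tau+\frac{\delta^2-\delta}2.
\]
The last term is at least $-1/8$. It is non-negative when $\tau=0$, since $\delta$ is then an integer. Integrating gives \eqref{eq:opt}.
\end{proof}

\subsection{The Running Time}\label{sec:time}

\thmTime*
\begin{proof}
Here we prove Case 1 and the last statement. Cases 2 and 3 are proved in Section~\ref{sec:two}.

Let $I_i$ and $J_i$ be the quantities of Lemma~\ref{lem:opt} for the sequence $a_i$, and let $R_i=\sum_{t=0}^Tr_i(t)$. Summing \eqref{eq:level} over $t$ and adding $F(0)=1$ gives
\begin{equation}\label{eq:sumlevel}
\tim(\prof)+I_i\leq J_i+R_i.
\end{equation}
Next, multiply \eqref{eq:rate} by $t$ and sum by parts. Since $F(T)=r_j(T)=0$, we get
\begin{equation}\label{eq:sumrate}
\tim(\prof)\geq\sum_j(I_j+R_j).
\end{equation}

Let $k\geq3$, so that $c\geq2$. The last two terms of \eqref{eq:opt} have a non-negative sum. Hence, by \eqref{eq:sumlevel},
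\[
k\,\OPT\geq c\tim(\prof)-cR_i-c(c-1)I_i\geq c\tim(\prof)-c(c-1)(I_i+R_i).
\]
Averaging over $i$ and applying \eqref{eq:sumrate},
\[
k\,\OPT\geq\Big(c-\frac{c(c-1)}k\Big)\tim(\prof)=\frac{c^2}k\tim(\prof).
\]
As $k^2/c^2=\rho_k$, this proves Case 1.

For $k=2$, the first bound of Lemma~\ref{lem:opt} and \eqref{eq:sumlevel} give $\OPT\geq\tim(\prof)-(I_i+R_i)$. Averaging over $i$ and applying \eqref{eq:sumrate} gives $\OPT\geq\tim(\prof)/2$.
\end{proof}

\subsection{The Success Probability}

\thmSuccess*
\begin{proof}
The best success probability is $S=\sum_{x\leq kT}f(x)$, and $H(\lambda)\leq kT\lambda+1-S$ for every $\lambda\geq0$. Given an equilibrium $\prof$, define
\[
D(t)=F(t)-(1-S)-\sum_jr_j(t).
\]
Then $D(0)\leq S$ and $D(T)=S-\success(\prof)$. By \eqref{eq:level}, $D(t)\leq(kT-t)a_i(t)$ for every $i$. So by \eqref{eq:rate},
\[
D(t-1)-D(t)\geq\sum_ja_j(t)\geq\frac{k}{kT-t}D(t).
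\]
Therefore
\[
D(T)\leq S\prod_{t=1}^T\frac{kT-t}{kT-t+k}=S\cdot\frac{(kT-1)!\,(kT-T+k-1)!}{(kT-T-1)!\,(kT+k-1)!}=S\,\pi_{k,T}.
\]
Finally, factor $j$ of $\pi_{k,T}$ is at most $(1-\frac1k)(1+\frac{j}{k(k-1)T})$, and $\sum_{j<k}\frac{j}{k(k-1)T}=\frac1{2T}$.
\end{proof}

\section{The Exclusive Policy}\label{sec:exclusive}

In this section the policy is $\Cex$, so $v_i(x,t)=f(x)\prod_{j\neq i}\N{A}_j(x,t)$.

\subsection{Balanced Boxes}

We first give a condition, checked box by box, under which an asymmetric allocation is at least as good as the best symmetric one. Fix $\lambda\geq0$ and numbers $N_i(x)\in[0,1]$, and let $u_i(x)=f(x)\prod_{j\neq i}N_j(x)$. Call box $x$ \emph{balanced} if both of the following hold:
\begin{enumerate}
\item[(B1)] $\min_iu_i(x)\leq\lambda$;
\item[(B2)] either $\max_iu_i(x)\geq\lambda$, or $N_i(x)=1$ for all $i$.
\end{enumerate}

\begin{lemma}\label{lem:balanced}
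If all boxes are balanced and $\lambda\sum_{i,x}(1-N_i(x))\geq\lambda ks$, then $\sum_xf(x)\prod_iN_i(x)\leq\Fstar(s)$.
\end{lemma}
\begin{proof}
Fix a balanced box and drop it from the notation. We claim that for every $m\in[0,1]$,
\begin{equation}\label{eq:balanced}
f\prod_iN_i-\lambda\sum_iN_i\leq fm^k-k\lambda m.
\end{equation}
If $\lambda=0$, the left side is $0$ by (B1). If all the $N_i$ equal $1$, then $f\leq\lambda$, and \eqref{eq:balanced} follows from $1-m^k\leq k(1-m)$.

Otherwise $u_i\leq\lambda\leq u_j$ for some $i$ and $j$. If both inequalities are strict, decrease $N_i$ until $u_j=\lambda$. This only increases the left side of \eqref{eq:balanced}, whose slope in $N_i$ is $u_i-\lambda$. So we may assume that $u_j=\lambda$ for some $j$. The left side then equals $-\lambda\sum_{l\neq j}N_l$. The $k$ numbers $fm^k$ and $\lambda N_l$, for $l\neq j$, have product $(\lambda m)^k$. By the inequality of arithmetic and geometric means their sum is at least $k\lambda m$, which proves \eqref{eq:balanced}.

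To conclude, sum \eqref{eq:balanced} over the boxes, with the vector $m$ that attains $\Fstar(s)$.
\end{proof}

\begin{lemma}\label{lem:owner}
In an equilibrium under $\Cex$, at most one player has a positive rent on any given box.
\end{lemma}
\begin{proof}
If $b_i(x)>0$, then $i$ fills $x$ in some round $s$, and $v_i(x,s)\geq b_i(x)>0$. So $\N{A}_j(x,s)>0$ for all $j\neq i$. That is, $i$ fills $x$ strictly before any other player does.
\end{proof}

\subsection{Equilibria are Never Far Behind \texorpdfstring{$\Astar$}{A*}}

The idea is to take $\lambda$ to be the second smallest price in round $t$. Then only the player with the smallest price can have unbalanced a box, and we undo some of its work.

\thmEvery*
\begin{proof}
Number the players so that $a_1(t)\leq a_2(t)\leq\dots\leq a_k(t)$, and let $\lambda=a_2(t)$. Start with $N_i(x)=\N{A}_i(x,t)$, so that $u_i(x)=v_i(x,t)$. By Lemma~\ref{lem:owner}, player 1 or player 2 has no rent on $x$. So (B1) holds for every box.

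Call a box \emph{bad} if (B2) fails. If $\lambda=0$ there are no bad boxes, and Lemma~\ref{lem:balanced} gives both statements. So assume $\lambda>0$. Then $\sum_x(1-N_j(x))=t$ for every $j\geq2$.

We will increase $N_1(z)$ for the bad boxes $z$. This preserves (B1), since $u_1(z)<\lambda$ does not depend on $N_1(z)$. It also keeps $F(t)\leq\sum_xf(x)\prod_iN_i(x)$.

Setting $N_1(z)=1$ always gives (B2). This is clear if no player $j\geq2$ has visited $z$ by round $t$. Otherwise, let $s\leq t$ be the last round in which such a player $j$ visits $z$. After the change, $u_j(z)\geq v_j(z,s)\geq a_j(s)\geq\lambda$. Doing this for all bad boxes leaves $\sum_{i,x}(1-N_i(x))\geq(k-1)t$, and Lemma~\ref{lem:balanced} gives the first statement.

Now let $k=2$ and $T\geq M$. It suffices to obtain (B2) for all bad boxes while keeping $\sum_x(1-N_1(x))\geq t-1$. There are two cases.

\medskip\noindent{\bf Case 1.} $t=1$ or $a_1(t-1)>a_1(t)$. For every bad box $z$, set $N_1(z)=\N{A}_1(z,t-1)$. By Item 3 of Lemma~\ref{lem:dual}, we still have $\sum_x(1-N_1(x))\geq t-1$.

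Let $s\leq t$ be the last round in which player 2 visits $z$, with $s=0$ if there is none. Then $s<t$, because $v_2(z,t)<\lambda$. For $\max(s,1)\leq s'<t$ we have
\[
v_1(z,s')=v_1(z,t)\leq a_1(t)+b_1(z)<a_1(s')+b_1(z),
\]
so player 1 does not visit $z$ in round $s'$. Hence $N_1(z)=\N{A}_1(z,s)$. If $s=0$ then $N_1(z)=N_2(z)=1$. Otherwise $u_2(z)=v_2(z,s)\geq\lambda$. Either way (B2) holds.

\medskip\noindent{\bf Case 2.} $t>1$ and $a_1(t-1)=a_1(t)$. Let $t'$ be the first round after $t$ with $a_1(t')<a_1(t)$, or $t'=T+1$ if there is none. Let $Y$ be the set of boxes that player 2 visits in round $t$, so that $\sum_{y\in Y}A_2(y,t)=1$. For $y\in Y$ and $t\leq s<t'$,
\begin{equation}\label{eq:flat}
v_1(y,s)<v_1(y,t-1)\leq a_1(s)+b_1(y).
\end{equation}
So player 1 does not visit $y$ in these rounds. Therefore $v_2(y,s)=v_2(y,t)=\lambda+b_2(y)>0$, which forces $a_2(s)=\lambda$ for $t\leq s<t'$.

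If $t'=T+1$, then $\N{A}_1(y,T)>0$. Lemma~\ref{lem:dual} then gives $a_1(T)=b_1(y)=0$, contradicting \eqref{eq:flat}. So $t'\leq T$. Put $d_i=a_i(t)-a_i(t')$, and note that $d_1>0$.

We claim that $d_2\leq d_1$. For $y\in Y$ we have $f(y)A_1(y,t')=v_2(y,t'-1)-v_2(y,t')\geq d_2$. If $d_2>d_1$, then player 1 visits $y$ in round $t'$, and so
\[
f(y)A_2(y,t)\leq v_1(y,t-1)-v_1(y,t')\leq d_1<f(y)A_1(y,t').
\]
Summing over $Y$ gives $\sum_yA_1(y,t')>1$, which is impossible.

Now let $z$ be bad, and let $s\leq t$ be the last round in which it is visited. A player $j$ visiting $z$ in that round has $v_j(z,t)=v_j(z,s)\geq a_j(t)+b_j(z)$. As $z$ is bad, this player is player 1. So $v_1(z,t)\geq a_1(t)+b_1(z)$. Player 2 does not visit $z$ in rounds $t,\dots,t'-1$, since there its value is below its price $\lambda$. Hence
\[
f(z)A_2(z,t')=v_1(z,t)-v_1(z,t')\geq d_1>0.
\]
So player 2 visits $z$ in round $t'$, and $v_2(z,t)\geq v_2(z,t')\geq\lambda-d_2\geq\lambda-d_1$.

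Set $N_1(z)=\min(1,\N{A}_1(z,t)+A_2(z,t'))$. Then $N_1(z)=1$ or $u_2(z)\geq\lambda$, and either gives (B2). The total increase is at most $\sum_zA_2(z,t')\leq1$. Before the increase we had $\sum_x(1-N_1(x))=t$, because $a_1(t)>0$.
\end{proof}

\corInstance*
\begin{proof}
Let $G$ be the linear interpolation of $\Fstar$ between consecutive integers. By convexity $\Fstar\leq G$, and $G$ is a non-negative combination of the functions $s\mapsto(n-s)_+$ for $n=1,\dots,M$.

Let $h=1-1/k$. The remainder of $n$ modulo $h$ is at most $n-nh$, so \eqref{eq:arith} gives
\[
2h\sum_{t\geq0}(n-ht)_+\leq n^2+n=2\sum_{t\geq0}(n-t)_+.
\]
By Theorem~\ref{thm:every}, $\tim(\prof)\leq\sum_tG(ht)\leq\frac1h\sum_tG(t)=\frac1h\tim(\Astar)$. For $k=2$, use $F_\prof(t)\leq\Fstar(t-\frac12)\leq\frac12(\Fstar(t-1)+\Fstar(t))$ and sum over $t\geq1$.
\end{proof}

\section{Two Players}\label{sec:two}

When $k=2$ we have $c<2$, and the gain from collected rent in \eqref{eq:sumrate} no longer covers the error in \eqref{eq:sumlevel}. This section completes the proof of Theorem~\ref{thm:time}. Throughout, $k=2$ and $T\geq M$.

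\subsection{The Exclusive Policy}

By Theorem~\ref{thm:every}, it suffices to prove the next lemma. The function used in its proof is a continuous version of the order-based algorithm of~\cite{STOC,JACM}, modified on the first two boxes.

\begin{lemma}
For $k=2$ we have $1+\sum_{t\geq1}\Fstar(t-\frac12)\leq\frac{16}9\OPT$.
\end{lemma}
\begin{proof}
For real $y,s\geq0$ define
\[
\mu(y,s)=\begin{cases}
1-s/2&\text{if }y\leq2,\ s\leq1,\\
2/(s+1)^2&\text{if }y\leq2,\ s>1,\\
\min\big\{1,\ \frac49(y+1)^2/(s+1)^2\big\}&\text{if }y>2.
\end{cases}
\]
Then $\int_0^\infty(1-\mu(y,s))\,dy=s$. This is immediate for $s\leq1$. For $s>1$ we have $\mu=1$ beyond $y=(3s+1)/2$, and the integral of $\mu$ up to that point is $(s+1)/2$. Also, $\int_0^\infty\mu(y,s)^2\,ds$ equals $3/4$ for $y\leq2$, and $(8y-1)/9$ for $y>2$.

Let $m_t(x)$ be the average of $\mu$ over $[x-1,x]\times[t-1,t]$. Then $\sum_x(1-m_t(x))\leq t-\frac12$, so $\Fstar(t-\frac12)\leq\sum_xf(x)m_t(x)^2$. By Jensen's inequality, $1+\sum_{t\geq1}m_t(x)^2$ is at most $\frac74<\frac{16}9$ for $x\leq2$. For $x\geq3$ it is at most
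\[
\frac{8x+4}9=\frac{16}9\Big\lceil\frac x2\Big\rceil+\frac49(-1)^x.
\]
Since $f$ is non-increasing, $\sum_{x\geq3}(-1)^xf(x)\leq0$, and the lemma follows.
\end{proof}

\subsection{Symmetric Equilibria}

Let $A$ be a symmetric equilibrium under a budgeted policy, and let $\gamma=C(2)\leq1/2$. It is shown in~\cite{KR} that a symmetric equilibrium is non-redundant, that is, $\sum_xA(x,t)=1$ for all $t\leq M$. So $\N{A}(x,M)=0$ for all $x$, and we may assume that $T=M$. Both players solve the same linear program, so we give them the same prices and rents and drop the index $i$. Define
\[
\sigma(x,t)=a(t)+b(x)-f(x)\N{A}(x,t)\geq0,\qquad d(t)=a(t)-a(t+1).
\]
The following bound on the rents will allow us to halve the error term in \eqref{eq:level}.

\begin{lemma}\label{lem:rent}
For every $x$ and every $1\leq t<M$, we have $b(x)-2\sigma(x,t)\leq\frac12f(x)A(x,t+1)$.
\end{lemma}
\begin{proof}
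For $1\leq s<M$ we have $v(x,s+1)=f(x)\N{A}(x,s)-(1-\gamma)f(x)A(x,s+1)$. So by Item 1 of Lemma~\ref{lem:dual},
\begin{equation}\label{eq:step}
(1-\gamma)f(x)A(x,s+1)=(d(s)-\sigma(x,s))_+.
\end{equation}
Put $g=\gamma/(1-\gamma)\leq1$. It follows that $\sigma(x,s+1)=h_s(\sigma(x,s))$, where
\[
h_s(z)=(z-d(s))_++g\,(d(s)-z)_+.
\]
The map $h_s$ is $1$-Lipschitz and is the same for all boxes. Let $z_t=0$ and $z_{s+1}=h_s(z_s)$. Then $|\sigma(x,s)-z_s|\leq\sigma(x,t)$ for all $x$ and all $t\leq s\leq M$.

Suppose that $d(s)>z_s+d(t)$ for some $t\leq s<M$. Then $d(s)-\sigma(x,s)>d(t)-\sigma(x,t)$ for all $x$. By \eqref{eq:step}, column $s+1$ of $A$ has a strictly larger sum than column $t+1$. This is impossible, as both sum to $1$.

Hence $d(s)-z_s\leq d(t)$, so $z_{s+1}\leq\max(z_s,g\,d(t))$. By induction $z_M\leq g\,d(t)$. Since $\N{A}(x,M)=0$, we get $b(x)\leq\sigma(x,M)\leq g\,d(t)+\sigma(x,t)$. Finally, by \eqref{eq:step},
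\[
b(x)-2\sigma(x,t)\leq g\,d(t)-\sigma(x,t)\leq g\,(d(t)-\sigma(x,t))_+=\gamma f(x)A(x,t+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Case 3 of Theorem~\ref{thm:time}]
For $1\leq t<M$, the expression \eqref{eq:box} equals $a(t)+\N{A}(x,t)(b(x)-\sigma(x,t))$. By Lemma~\ref{lem:rent} and the bound $f(x)\N{A}(x,t)\leq a(t)+b(x)$, it is at most
\[
a(t)+\tfrac12b(x)\N{A}(x,t)+\tfrac14\big(a(t)+b(x)\big)A(x,t+1).
\]
As before, it is at most $f(x)$ if $f(x)<a(t)$. Summing over the boxes,
\begin{equation}\label{eq:half}
F(t)+t\,a(t)\leq H(a(t))+\tfrac12r(t)+\tfrac14a(t)+\tfrac14\big(r(t)-r(t+1)\big).
\end{equation}
With $r(M+1)=0$, this also holds for $t=M$, by \eqref{eq:level}.

Sum \eqref{eq:half} over $t\geq2$, and add the average of \eqref{eq:half} and \eqref{eq:level} for $t=1$. The terms involving $r$ add up to
\[
\tfrac12\sum_{t\geq1}r(t)+\tfrac38r(1)+\tfrac18r(2)\leq\tfrac12R.
\]
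Thus, in the notation of Section~\ref{sec:time},
\[
\tim(\prof)+I\leq J+\tfrac12R+\tfrac14\sum_ta(t)-\tfrac18a(1).
\]
Substitute this into \eqref{eq:opt} with $c=3/2$. Since $I+R\leq\tim(\prof)/2$ by \eqref{eq:sumrate}, we get
\[
2\,\OPT\geq\tfrac32\tim(\prof)-\tfrac34(I+R)+\tfrac1{16}a(1)\geq\tfrac98\tim(\prof).\qedhere
\]
\end{proof}

\subsection{The Sharing Policy}

The following lemma reduces this case to the symmetric one.

\begin{lemma}
If $(A_1,A_2)$ is an equilibrium under $\Cshare$, then so are $(A_1,A_1)$ and $(A_2,A_2)$.
\end{lemma}
\begin{proof}
Write $U_A(B)$ for the utility of $B$ against $A$. Under the sharing policy, $U_A(B)+U_B(A)=\success(A,B)\leq1$. Let $\phi_i=\sum_xf(x)\N{A}_i(x,T)^2$, so that $U_{A_i}(A_i)=(1-\phi_i)/2$.

As $T\geq M$, we can increase the entries of $A_2$ until every row sums to $1$, while it remains a strategy. This adds mass $\N{A}_2(x,T)$ to row $x$. By \eqref{eq:value}, that mass has value at least $f(x)\N{A}_2(x,T)$ against $A_2$. Since $A_1$ is a best response, $U_{A_2}(A_1)\geq U_{A_2}(A_2)+\phi_2=(1+\phi_2)/2$. Similarly, $U_{A_1}(A_2)\geq(1+\phi_1)/2$.

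Hence $\phi_1=\phi_2=0$, and both utilities equal $1/2$. So a best response to $A_i$ earns $1/2$, and $A_i$ itself is one.
\end{proof}

Since $2\N{A}_1(x,t)\N{A}_2(x,t)\leq\N{A}_1(x,t)^2+\N{A}_2(x,t)^2$, the running time of $(A_1,A_2)$ is at most the average of those of $(A_1,A_1)$ and $(A_2,A_2)$. By Case 3, each of these is at most $\frac{16}9\OPT$. This completes the proof of Theorem~\ref{thm:time}.

\section{Future Work and Open Questions}

One case of Theorem~\ref{thm:time} is not tight. For two players and $0<C(2)<1/2$, we show only that the worst-case price of anarchy for the running time lies between $16/9$ and $2$. We expect it to be $16/9$.

The example of Claim~\ref{clm:example} has two players. We do not know whether $\Astar$ is the slowest equilibrium of the exclusive policy when $k\geq3$. Corollary~\ref{cor:instance} shows that it is so up to a factor of $k/(k-1)$.

Finally, for the sharing policy Theorem~\ref{thm:success} is tight at $T=1$ and in the limit $T\to\infty$. The exact value for intermediate $T$ remains open.

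\appendix

\section{A Distribution on which Symmetric Profiles are Slow}\label{apx:lower}

The lower bound below is essentially that of~\cite{STOC,JACM}. We include a short proof, because we need it for an explicit distribution that is known to the players.

\begin{lemma}
Fix $k$, and let $f(x)\propto x^{-2}$ on $M$ boxes. As $M\to\infty$, every symmetric profile has running time at least $(\rho_k-o(1))\OPT$.
\end{lemma}
\begin{proof}
The normalization cancels in the ratio, so take $f(x)=x^{-2}$. Then $\OPT=\frac1k\ln M+O(1)$.

Let $c=(k+1)/2$. Fix a round $1\leq t\leq M/c$, and put $y=ct$ and $\lambda=y^{-2}$. Every strategy has $\sum_x(1-\N{A}(x,t))\leq t$. Hence a symmetric profile satisfies
\[
F(t)\geq\sum_x\min_{m\in[0,1]}\big(x^{-2}m^k+k\lambda(1-m)\big)-k\lambda t.
\]
The minimum is $x^{-2}$ for $x>y$, and $\lambda\big(k-(k-1)(x/y)^{2/(k-1)}\big)$ for $x\leq y$. Comparing the sums with integrals,
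\[
F(t)\geq\frac{3k-1}{(k+1)y}+\Big(\frac1y-\frac1M\Big)-\frac{2k}{(k+1)y}-O(t^{-2})=\frac{k}{c^2t}-\frac1M-O(t^{-2}).
\]
Summing over $t\leq M/c$ gives a running time of at least $\frac k{c^2}\ln M-O(1)$. Since $k^2/c^2=\rho_k$, the lemma follows.
\end{proof}

\end{document}
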